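\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title[Doubly periodic solutions without smoothing]
{Nonexistence of small doubly periodic solutions without dispersive smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Ambrose and Wright proved that a weak smoothing property of the Duhamel integral excludes
small doubly periodic solutions of a dispersive equation for almost every temporal period. They
verified the property by normal forms for the Korteweg-de Vries equation, the Kawahara equation,
and two related equations. We give a short proof of their general theorem and of its four applications.
For the applications, conservation of the $L^{2}$ norm replaces the normal forms, the smoothing
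estimates, and the existence theory. One argument covers every nonresonant dispersion relation
and gives an explicit amplitude threshold in $H^{\sigma}$ for any $\sigma>5/2.$
We also show that the set of periods must depend on the mean of the solution,
which corrects a uniformity assertion in the original statements.
\end{abstract}

\maketitle

\section{Introduction}

Whether a dispersive equation carries small coherent structures depends strongly on the spatial domain.
On the line, they are ruled out whenever small solutions decay, as in the work of
Strauss \cite{strauss}. On the circle there is no such decay, and small solutions which are periodic in
both space and time are often present. They have been constructed by Nash-Moser methods for wave
equations \cite{craigWayne}, water waves \cite{IPT}, and equations of Benjamin-Ono type \cite{baldi}.
In these constructions the temporal period varies with the amplitude. One may ask instead whether
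solutions with a prescribed period can be arbitrarily small.

For almost every period, a negative answer was given by de la Llave for nonlinear wave equations
\cite{llave}, and by Ambrose and Wright for dispersive equations \cite{AW-CR}, \cite{AW}.
The general theorem of \cite{AW} (Theorem 4 there; we always refer to the arXiv version) gives a lower
bound for the amplitude, provided that the Duhamel integral has a weak smoothing property.
The gain of regularity offsets a loss of $p>1$ derivatives caused by small divisors.
Most of \cite{AW} is devoted to making the result unconditional for a fifth-order equation, the Kawahara
equation, a seventh-order equation, and the Korteweg-de Vries (KdV) equation. This takes a
factorization of the resonance function of each equation, a normal form modeled on that of Erdo\u{g}an and
Tzirakis \cite{erdoganTzirakis}, bilinear and trilinear estimates, and an existence theory with
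high-order energy estimates. A sequel \cite{AW-NLS} treats cubic Schr\"odinger equations by methods
described as not relying on special structure. (We have seen only the abstract of the sequel, and cannot
compare techniques with it.)

We show here that the lost derivatives need not be regained. For all four equations, the $k^{\mathrm{th}}$
Fourier coefficient of the nonlinearity is at most a multiple of $|k|E,$ where $E$ is the square of the
$L^{2}$ norm, a conserved quantity. A mean-zero, time-periodic solution $v$ therefore satisfies
$|\hat{v}(k,t)|\leq C|k|^{p+1}E,$ and so
$$E=\sum_{k\neq0}|\hat{v}(k,t)|^{2}\leq CE\sum_{k\neq0}|k|^{p+1}|\hat{v}(k,t)|.$$
Cancelling $E$ bounds $v$ from below at every time. This is the entire nonlinear argument.

Several ingredients are borrowed. The use of the Duhamel formula over one period is from \cite{AW},
as is the deduction of the conditional theorem from a small divisor estimate; in that part we only shorten
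the proof and drop hypotheses. The small divisor estimate is the classical measure argument (see \cite{ghys}).
The bound on the nonlinearity by the $L^{2}$ norm is familiar from the theory of rough solutions of
KdV (see \cite{BIT}), and playing quadratic smallness against a loss of derivatives is a standard theme of
Nash-Moser theory \cite{hamilton}. Our contribution is the observation that the cancellation above
does the work of Sections 3, 4, and 5 of \cite{AW}.

One assertion of \cite{AW} must be amended. It is claimed there that a single set of periods serves for a
whole family of linear operators, and hence for all small values of the mean of the solution.
This is false, and we give counterexamples for all four equations and every period. In our statements the
set of periods depends on the operator, while the bound on its measure and the amplitude threshold are
uniform. With this necessary correction, we obtain all of the nonexistence results of \cite{AW}.

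Section \ref{section:general} contains the linear estimate and the general theorem, and
Section \ref{section:application} contains the unconditional results. The counterexamples, which play no
part in those proofs, are in Section \ref{section:mean}. Section \ref{section:discussion} has some
concluding comments.

\section{Nonexistence of doubly periodic solutions}\label{section:general}

All functions have period $2\pi$ in $x.$ For $s\in\mathbb{R},$ we write
$$\hat{f}(k)=\frac{1}{2\pi}\int_{0}^{2\pi}f(x)e^{-ikx}\,dx,\qquad
\|f\|_{H^{s}}^{2}=|\hat{f}(0)|^{2}+\sum_{k\neq0}|k|^{2s}|\hat{f}(k)|^{2},$$
and $H^{s}_{0}$ denotes the mean-zero subspace of $H^{s}.$ Consider an autonomous, mean-preserving
equation
\begin{equation}\label{evolution}
\partial_{t}u=Au+Nu,
\end{equation}
in which $A$ is the Fourier multiplier with symbol $i\omega(k),$ for a real function $\omega.$
If $u$ is the solution with initial data $g,$ then $u(T)=e^{AT}g+S_{D}(T)g,$ where
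$$S_{D}(T)g=\int_{0}^{T}e^{A(T-\tau)}Nu(\tau)\,d\tau.$$

As in \cite{AW}, to say that $u$ has temporal period $T$ means that $u(t+T)=u(t)$ for all $t;$
the period need not be minimal. For such a solution, the Duhamel formula on $[t,t+T]$ reads
\begin{equation}\label{periodic}
\left(1-e^{i\omega(k)T}\right)\hat{u}(k,t)
=\int_{0}^{T}e^{i\omega(k)(T-\tau)}\widehat{Nu}(k,t+\tau)\,d\tau.
\end{equation}
We will use (\ref{periodic}) for periods which satisfy, for some $p>1$ and $\gamma>0,$
\begin{equation}\label{diophantine}
\left|1-e^{i\omega(k)T}\right|\geq\gamma|k|^{-p},\qquad\forall k\in\mathbb{Z}\setminus\{0\}.
\end{equation}

\subsection{The linear estimate}

Most periods satisfy (\ref{diophantine}) under the following nonresonance hypothesis.

\medskip
\noindent{\bf(H)} There is $\beta>0$ such that $|\omega(k)|\geq\beta$ for all
$k\in\mathbb{Z}\setminus\{0\}.$
\medskip

This is one of the conditions which make up the hypothesis of the same name in \cite{AW}, where
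$\beta$ is called $\beta_{2}.$ We do not need the others.

\begin{lemma}\label{linearLemma}
Suppose that $\omega$ satisfies {\bf(H)}, and fix $0<T_{1}<T_{2},$ $p>1,$ and $\delta>0.$ Set
$$\ell=T_{2}-T_{1}+\frac{2\pi}{\beta},\qquad\gamma=\frac{\delta}{\ell\sum_{k\neq0}|k|^{-p}},$$
and let $W_{p,\delta}(\omega)$ be the set of $T\in[T_{1},T_{2}]$ satisfying (\ref{diophantine}).
Then $W_{p,\delta}(\omega)$ has measure greater than $T_{2}-T_{1}-\delta.$ Consequently,
$W_{p}(\omega)=\bigcup_{\delta>0}W_{p,\delta}(\omega)$ has full measure in $[T_{1},T_{2}].$
\end{lemma}

\noindent{\bf Proof:}
We have $|1-e^{i\xi}|\geq2|\xi|/\pi$ for $|\xi|\leq\pi.$ Hence, in any interval of length
$2\pi/|\omega(k)|,$ the values of $T$ with $|1-e^{i\omega(k)T}|<\varepsilon$ occupy a proportion at most
$\varepsilon/2.$ We can cover $[T_{1},T_{2}]$ by such intervals, of total length at most $\ell.$
Taking $\varepsilon=\gamma|k|^{-p}$ and summing, we find that (\ref{diophantine}) fails on a
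subset of $[T_{1},T_{2}]$ of measure at most
$\frac{1}{2}\ell\gamma\sum_{k\neq0}|k|^{-p}=\delta/2.$
\hfill$\blacksquare$

\subsection{The general theorem}

For the next theorem we keep two conventions which are implicit in \cite{AW}: zero is a solution of
(\ref{evolution}), and solutions are determined by their data, so that $S_{D}(T)$ is a well-defined operator.
In particular, a nontrivial time-periodic solution has $u(t)\neq0$ for every $t.$

\begin{theorem}\label{generalTheorem}
Fix $p>1,$ $\tilde{p}\geq0,$ $s\in\mathbb{R},$ and $q,c,\eta,\gamma>0.$ Suppose that $T>0$ satisfies
(\ref{diophantine}), and that
\begin{equation}\label{smoothing}
\|S_{D}(T)g\|_{H^{s+p}}\leq c\|g\|_{H^{s}}\|g\|_{H^{s+\tilde{p}}}^{q}
\end{equation}
whenever $g\in H_{0}^{s+\tilde{p}}$ and $\|g\|_{H^{s+\tilde{p}}}\leq\eta.$ Then every nontrivial mean-zero
solution of (\ref{evolution}) with temporal period $T$ satisfies
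$$\inf_{t\in[0,T]}\|u(t)\|_{H^{s+\tilde{p}}}\geq r_{0}:=\min\left\{\eta,(\gamma/c)^{1/q}\right\}.$$
In particular, one threshold $r_{0}>0$ serves for all $\omega$ satisfying {\bf(H)} with a given $\beta$ and
all $T\in W_{p,\delta}(\omega)$ at which (\ref{smoothing}) holds. There is also a positive threshold,
depending on $T,$ for each $T\in W_{p}(\omega)$ at which (\ref{smoothing}) holds.
\end{theorem}

\noindent{\bf Proof:}
Fix $t$ and let $g=u(t)\neq0.$ We may assume that $\|g\|_{H^{s+\tilde{p}}}\leq\eta.$ The right-hand side of
(\ref{periodic}) is the $k^{\mathrm{th}}$ Fourier coefficient of $S_{D}(T)g,$ so (\ref{diophantine})
and (\ref{smoothing}) give
$$\gamma\|g\|_{H^{s}}\leq\|S_{D}(T)g\|_{H^{s+p}}\leq c\|g\|_{H^{s}}\|g\|_{H^{s+\tilde{p}}}^{q}.$$
Now divide by $\|g\|_{H^{s}}.$ The uniformity holds because the constant $\gamma$ in Lemma
\ref{linearLemma} depends on $\omega$ only through $\beta.$
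\hfill$\blacksquare$

\begin{remark}\label{comparisonRemark}
The property required of the periods in \cite[Lemma 2]{AW} is
$|1-e^{i\omega(k)T}|^{-1}<c_{1}|k|^{p},$ which implies (\ref{diophantine}) with $\gamma=1/c_{1}.$
Thus Theorem \ref{generalTheorem}, and likewise Theorem \ref{mainTheorem} below, applies to every
operator and period having that property, regardless of how the set of periods is constructed.
\end{remark}

\section{Application to equations of KdV type}\label{section:application}

We turn to real-valued solutions of
\begin{equation}\label{kdvType}
\partial_{t}u=Au-\lambda u\partial_{x}u,
\end{equation}
where $\lambda\neq0$ is real and $\omega$ is any real, odd function on $\mathbb{Z}.$ By a solution we mean
a function $u\in C(\mathbb{R};H^{1})$ which satisfies (\ref{kdvType}) in each Fourier mode; this includes
all smooth solutions. Neither existence nor uniqueness for the initial value problem will be used.

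\subsection{Reformulation}

The mean $\alpha$ of $u$ is constant in time, since $\omega(0)=0.$ The mean-zero function $v=u-\alpha$
solves an equation of the form (\ref{evolution}), with
$$\omega_{\alpha}(k)=\omega(k)-\lambda\alpha k,\qquad Nv=-\frac{\lambda}{2}\partial_{x}(v^{2}).$$
The quantity
$$E=\frac{1}{2\pi}\int_{0}^{2\pi}v^{2}\,dx=\sum_{k\neq0}|\hat{v}(k,t)|^{2}$$
is also constant in time. Indeed, $\omega_{\alpha}$ is real, so
$\partial_{t}|\hat{v}|^{2}=2\,\mathrm{Re}\big(\overline{\hat{v}}\,\widehat{Nv}\big).$ Since
$Nv\in C(\mathbb{R};L^{2}),$ we may integrate this in $t$ and sum in $k,$ and the result vanishes
because $\int_{0}^{2\pi}v^{2}\partial_{x}v\,dx=0.$

\subsection{The estimate}

For $\sigma>p+\frac{3}{2},$ we define the finite constant
$$C_{p,\sigma}=\Big(\sum_{k\neq0}|k|^{2(p+1-\sigma)}\Big)^{1/2}.$$

\begin{theorem}\label{mainTheorem}
Fix $p>1,$ $\sigma>p+\frac{3}{2},$ $\gamma>0,$ and $\alpha\in\mathbb{R}.$ Suppose that $T>0$ satisfies
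(\ref{diophantine}) for the symbol $\omega_{\alpha}.$ Then every non-constant solution of (\ref{kdvType})
with mean $\alpha$ and temporal period $T$ satisfies
$$\inf_{t\in[0,T]}\|u(t)-\alpha\|_{H^{\sigma}}\geq\frac{2\gamma}{|\lambda|TC_{p,\sigma}}.$$
\end{theorem}

\noindent{\bf Proof:}
Every Fourier coefficient of $v^{2}$ has modulus at most $E,$ so
$|\widehat{Nv}(k,t)|\leq\frac{1}{2}|\lambda||k|E$ at all times. By (\ref{periodic}) and (\ref{diophantine}),
applied to $v$ and $\omega_{\alpha},$
$$|\hat{v}(k,t)|\leq\frac{|\lambda|T}{2\gamma}|k|^{p+1}E.$$
We multiply by $|\hat{v}(k,t)|,$ sum over $k,$ and use the Cauchy-Schwarz inequality:
$$E\leq\frac{|\lambda|T}{2\gamma}E\sum_{k\neq0}|k|^{p+1}|\hat{v}(k,t)|
\leq\frac{|\lambda|TC_{p,\sigma}}{2\gamma}E\,\|v(t)\|_{H^{\sigma}}.$$
Since $u$ is not constant, $E$ is positive and may be cancelled.
\hfill$\blacksquare$

\subsection{Completion of the examples}

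The equations treated in \cite{AW} are the following cases of (\ref{kdvType}), where $\theta>0:$
\begin{align}
\partial_{t}u&=\partial_{x}^{5}u-2u\partial_{x}u,
&\omega(k)&=k^{5},\label{fifth}\\
\partial_{t}u&=\partial_{x}^{5}u-\theta\partial_{x}^{3}u-2u\partial_{x}u,
&\omega(k)&=k^{5}+\theta k^{3},\label{kawahara}\\
\partial_{t}u&=\partial_{x}^{7}u-2u\partial_{x}u,
&\omega(k)&=-k^{7},\label{seventh}\\
\partial_{t}u&=-\partial_{x}^{3}u-u\partial_{x}u,
&\omega(k)&=k^{3}.\label{kdv}
\end{align}
In each case $|\omega(k)|\geq|k|,$ so $\omega_{\alpha}$ satisfies {\bf(H)} with $\beta=\frac{1}{2}$
whenever $|\lambda\alpha|\leq\frac{1}{2}.$

\begin{cor}\label{examples}
Consider any equation of the form (\ref{kdvType}), for instance one of (\ref{fifth})--(\ref{kdv}).
Fix $0<T_{1}<T_{2},$ $\delta>0,$ $\beta>0,$ $p>1,$ and $\sigma>p+\frac{3}{2}.$ There is $r_{1}>0$ with the
following property. If $\omega_{\alpha}$ satisfies {\bf(H)} with constant $\beta,$ and
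$T\in W_{p,\delta}(\omega_{\alpha}),$ then every non-constant solution with mean $\alpha$ and temporal
period $T$ satisfies
$$\inf_{t\in[0,T]}\|u(t)\|_{H^{\sigma}}>r_{1}.$$
For each $T\in W_{p}(\omega_{\alpha}),$ and so for almost every $T\in[T_{1},T_{2}],$ the same holds with a
threshold $r_{2}>0$ depending on $T$ and $\alpha.$
\end{cor}

\noindent{\bf Proof:}
Take $\gamma$ from Lemma \ref{linearLemma}. Since $\|u\|_{H^{\sigma}}\geq\|u-\alpha\|_{H^{\sigma}},$
Theorem \ref{mainTheorem} gives the first claim with $r_{1}=\gamma/(|\lambda|T_{2}C_{p,\sigma}).$
The second follows because each $T\in W_{p}(\omega_{\alpha})$ belongs to some
$W_{p,\delta}(\omega_{\alpha}).$
\hfill$\blacksquare$

\medskip

The results of \cite{AW} for (\ref{fifth}), (\ref{kawahara}), and (\ref{kdv}) (Corollaries 14, 15, and 18)
correspond to $p\in(1,2]$ and $\sigma=6.$ The result for (\ref{seventh}) (Corollary 17) corresponds to
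$p\in(1,4]$ and $\sigma=8.$ All of these exponents satisfy $\sigma>p+\frac{3}{2}.$ By taking $p$ close
to $1,$ we may use any $\sigma>\frac{5}{2}.$

\section{Dependence on the mean}\label{section:mean}

Lemma 2 of \cite{AW} asserts that the set of periods can be chosen independently of the coefficients of $A,$
and for this reason the four corollaries there do not fix the mean. However, the intervals removed in its
proof move with the coefficients. In fact, given $T>0$ and $k\geq1,$ there is $\alpha$ with
$|\alpha|\leq\pi/(|\lambda|kT)$ and $\omega_{\alpha}(k)T\in2\pi\mathbb{Z},$ so no period satisfies
(\ref{diophantine}) for all small $\alpha.$ We now show that the nonlinear conclusion fails as well, so that
no method of proof can remove the dependence on $\alpha$ from the sets in Corollary \ref{examples}.
We use the standard bifurcation from a simple eigenvalue \cite{CR}, followed by a Galilean
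transformation.

\begin{proposition}\label{counterexample}
For any $T>0,$ $\sigma\geq1,$ and $r>0,$ each of (\ref{fifth})--(\ref{kdv}) has a smooth, non-constant
solution with temporal period $T$ such that $\|u(t)\|_{H^{\sigma}}<r$ for all $t.$
\end{proposition}

\noindent{\bf Proof:}
Write $A=\partial_{x}L.$ The symbol $P(k)=\omega(k)/k$ of $L$ is an even polynomial, of degree $d\geq2,$
which is strictly monotone for $k>0.$ Let $\Pi$ be the projection which removes the mean. If
\begin{equation}\label{profile}
(L-b)\phi=\frac{\lambda}{2}\Pi(\phi^{2})
\end{equation}
for some $b\in\mathbb{R},$ then $u=\alpha+\phi(x+(b-\lambda\alpha)t)$ solves (\ref{kdvType}) for every
$\alpha\in\mathbb{R}.$

Fix a positive integer $n$ with $\pi/(|\lambda|nT)<r/2,$ and let $X^{s}$ be the closed real span of
$\{\cos(jnx):j\geq1\}$ in $H^{s}.$ For $\varepsilon,b\in\mathbb{R}$ and $w\in X^{\sigma+d}$ orthogonal to
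$\cos(nx),$ define
$$F(\varepsilon,b,w)=(L-b)(\cos(nx)+w)-\frac{\lambda\varepsilon}{2}\Pi\left((\cos(nx)+w)^{2}\right)
\in X^{\sigma}.$$
This smooth map vanishes at $(0,P(n),0),$ where its derivative with respect to $(b,w)$ is
$$(\dot{b},\dot{w})\mapsto-\dot{b}\cos(nx)+(L-P(n))\dot{w}.$$
The derivative is an isomorphism, because $|P(jn)-P(n)|$ is nonzero and comparable to $j^{d}$ for $j\geq2.$
The implicit function theorem gives zeros $(\varepsilon,b(\varepsilon),w(\varepsilon))$ of $F,$ with
$w(\varepsilon)\rightarrow0$ as $\varepsilon\rightarrow0.$ For small $\varepsilon\neq0,$ the function
$\phi=\varepsilon(\cos(nx)+w(\varepsilon))$ is a non-constant solution of (\ref{profile}), with period $2\pi/n$
and $\|\phi\|_{H^{\sigma}}<r/2.$ It is smooth, since (\ref{profile}) is an ordinary differential equation
with constant coefficients.

The corresponding $u$ has temporal period $T$ if $(b-\lambda\alpha)T\in\frac{2\pi}{n}\mathbb{Z}.$ The values of
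$\alpha$ for which this holds form an arithmetic progression with spacing $2\pi/(|\lambda|nT),$ so one of
them has $|\alpha|<r/2.$ For this choice, $\|u(t)\|_{H^{\sigma}}<r.$
\hfill$\blacksquare$

\section{Discussion}\label{section:discussion}

The proof of Theorem \ref{mainTheorem} can be placed within the framework of Theorem \ref{generalTheorem}.
For any solution $v$ with mean-zero data $g,$ time-periodic or not, our bound on $\widehat{Nv}$ and the
Cauchy-Schwarz inequality give
$$\|S_{D}(T)g\|_{H^{-\sigma+p}}\leq\frac{|\lambda|TC_{p,\sigma}}{2}\|g\|_{H^{0}}^{2}
\leq\frac{|\lambda|TC_{p,\sigma}}{2}\|g\|_{H^{-\sigma}}\|g\|_{H^{\sigma}}.$$
This is (\ref{smoothing}) with $s=-\sigma,$ $\tilde{p}=2\sigma,$ and $q=1.$ Only $s\geq0$ is considered in
\cite{AW}; at a sufficiently negative index, the weak smoothing property holds with no help from dispersion.
We do not recover the true gain of derivatives proved in \cite{AW} for (\ref{fifth})--(\ref{seventh}), which is
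of independent interest but is not needed for nonexistence.

Since the dispersion relation enters only through {\bf(H)}, Corollary \ref{examples} also covers
weakly dispersive equations. The case $\omega(k)=k|k|,$ with $|\lambda\alpha|\leq\frac{1}{2},$ is the
Benjamin-Ono equation, which was proposed for further study in \cite[Section 6]{AW}. The case
$\omega(k)=k\sqrt{\tanh(k)/k},$ with $\alpha=0,$ is the Whitham equation.

\begin{thebibliography}{99}

\bibitem{AW-CR}
D.~M. Ambrose and J.~D. Wright.
Non-existence of small-amplitude doubly periodic waves for dispersive equations.
{\em C. R. Math. Acad. Sci. Paris}, 352:597--602, 2014.

\bibitem{AW}
D.~M. Ambrose and J.~D. Wright.
Nonexistence of small doubly periodic solutions for dispersive equations.
{\em Anal. PDE}, 9(1):15--42, 2016. arXiv:1406.1527.

\bibitem{AW-NLS}
D.~M. Ambrose and J.~D. Wright.
Nonexistence of small, smooth, time-periodic, spatially periodic solutions for nonlinear Schr\"odinger equations.
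{\em Quart. Appl. Math.}, 77:579--590, 2019.

\bibitem{BIT}
A.~V. Babin, A.~A. Ilyin, and E.~S. Titi.
On the regularization mechanism for the periodic Korteweg-de Vries equation.
{\em Comm. Pure Appl. Math.}, 64:591--648, 2011.

\bibitem{baldi}
P.~Baldi.
Periodic solutions of fully nonlinear autonomous equations of Benjamin-Ono type.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:33--77, 2013.

\bibitem{craigWayne}
W.~Craig and C.~E. Wayne.
Newton's method and periodic solutions of nonlinear wave equations.
{\em Comm. Pure Appl. Math.}, 46:1409--1498, 1993.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
Bifurcation from simple eigenvalues.
{\em J. Funct. Anal.}, 8:321--340, 1971.

\bibitem{llave}
R.~de la Llave.
Variational methods for quasi-periodic solutions of partial differential equations.
In {\em Hamiltonian Systems and Celestial Mechanics (P\'atzcuaro, 1998)}. World Scientific, 2000.

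\bibitem{erdoganTzirakis}
M.~B. Erdo\u{g}an and N.~Tzirakis.
Global smoothing for the periodic KdV evolution.
{\em Int. Math. Res. Not.}, 2013(20):4589--4614, 2013.

\bibitem{ghys}
\'E.~Ghys.
Resonances and small divisors.
In {\em Kolmogorov's Heritage in Mathematics}. Springer, 2007.

\bibitem{hamilton}
R.~S. Hamilton.
The inverse function theorem of Nash and Moser.
{\em Bull. Amer. Math. Soc. (N.S.)}, 7:65--222, 1982.

\bibitem{IPT}
G.~Iooss, P.~I. Plotnikov, and J.~F. Toland.
Standing waves on an infinitely deep perfect fluid under gravity.
{\em Arch. Ration. Mech. Anal.}, 177:367--478, 2005.

\bibitem{strauss}
W.~A. Strauss.
Dispersion of low-energy waves for two conservative equations.
{\em Arch. Ration. Mech. Anal.}, 55:86--92, 1974.

\end{thebibliography}

\end{document}
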